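\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\hat{\mathbb{E}}}

\begin{document}

\title{\textbf{Positive solutions to $G$-heat equations and the sharp order of $G$-capacities: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Sun constructed explicit positive self-similar solutions to the one-dimensional $G$-heat equation and used them to find the sharp order of the $G$-capacity $c_\sigma([-\varepsilon,\varepsilon])$ as $\varepsilon\to0$. We give a short proof of their results. The capacity is estimated first, by comparing the critical profile with its own dilation. The monotonicity of the critical parameter, which is the longest part of the original proof, then follows at once. The same comparison removes the logarithm from their lower bound.
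\end{abstract}

\section{Introduction}

In Peng's theory of $G$-expectation \cite{Peng}, the $G$-normal distribution is defined through a nonlinear heat equation. In dimension one this is the $G$-heat equation
\begin{equation}\label{pde}
\partial_t u-G(\partial_{xx}^2u)=0,\qquad (t,x)\in(0,\infty)\times\R,
\end{equation}
where $G(a)=\frac12(a^+-\sigma^2a^-)$ and $\sigma\in(0,1)$. In filtration theory it is known as the Barenblatt equation \cite{BS,KPV}.

Explicit solutions for special initial data were given by Hu \cite{Hu}. Hu and Sun \cite{HS} looked for positive solutions of the form
\begin{equation}\label{form}
u(t,x)=(1+t)^{-\lambda}H\Big(\frac{x}{\sqrt{1+t}}\Big),
\end{equation}
which leads to the ordinary differential equation (ODE)
\begin{equation}\label{ode}
(H'')^+-\sigma^2(H'')^-+xH'+2\lambda H=0 .
\end{equation}
For each $\lambda\in(0,\frac12)$ they defined a number $\sigma_\lambda$ and wrote down a positive solution for every $\sigma\in[\sigma_\lambda,1)$. They proved that $\lambda\mapsto\sigma_\lambda$ is an increasing bijection onto $(0,1)$. Its inverse $\lambda_\sigma$ is the largest exponent for which a positive solution exists, and it satisfies $\lambda_\sigma>\sigma^2/2$. Finally, they showed that the $G$-capacity $c_\sigma([-\varepsilon,\varepsilon])$ has order $\varepsilon^{2\lambda_\sigma}$, up to a logarithm in the lower bound.

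The exponent $\lambda_\sigma$ has an earlier history. The critical self-similar solution goes back to Barenblatt and Sivashinskii \cite{BS}, and McNamara \cite{Mc} did early work on the corresponding problem for diffusions. Kamin, Peletier and V\'azquez \cite{KPV} constructed the solution by shooting in a phase plane and proved that it governs the long-time behavior of solutions. The dependence on the parameter was studied by Aronson and V\'azquez \cite{AV}, and Caffarelli and Stefanelli \cite{CS} treated related profiles by matching eigenvalue problems. Armstrong and Trokhimtchouk \cite{AT} covered general homogeneous uniformly parabolic equations, using a fixed point theorem, regularity estimates and a barrier at infinity; see \cite{AZ} for a discrete analogue. Two-sided power bounds for the capacity, with unspecified constants, can be deduced from \cite{KPV} or \cite{AT}, and the bound $\lambda_\sigma>\sigma^2/2$ also appears in \cite{AT}.

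The aim of this paper is a short proof of all the results of \cite{HS} listed above, with the capacity bound in the form
\[
\frac12\Big(\frac{\varepsilon^2}{4+\varepsilon^2}\Big)^{\lambda_\sigma}\le c_\sigma([-\varepsilon,\varepsilon])\le C_\sigma\,\varepsilon^{2\lambda_\sigma}\qquad(\varepsilon>0).
\]
We use only calculus and the basic properties of \eqref{pde} recalled in Section \ref{s2}. First, we show that every positive solution of the linear version of \eqref{ode} has exactly one inflection point on the positive half-line. This is all that is needed to glue the explicit solutions. Next, for $\sigma=\sigma_\lambda$, we observe that the profile $P$ satisfies $P(x)\le\frac14P(x/2)$ for $|x|\ge2$. By sublinearity this gives the lower bound on the capacity, with no barrier to construct. Finally, we read off the monotonicity of $\sigma_\lambda$ from the capacity bounds. In \cite{HS} it is obtained beforehand, by proving that two inflection points move monotonically with $\lambda$. That analysis is not needed here.

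Several ingredients come from \cite{HS}: the explicit formulas, the use of the third derivative, the upper bound by a positive solution, and the deduction of nonexistence from the capacity. We prove each of them below. Ordering exponents by comparison with a positive solution is also a familiar idea in principal eigenvalue theory; see \cite[Section 3]{AT}.

Section \ref{s2} recalls the $G$-normal distribution and the $G$-capacity. Section \ref{s3} constructs the explicit solutions, and Section \ref{s4} proves the main result, Theorem \ref{main}. Two lemmas on the linear equation are proved in Section \ref{s5}.

\section{Basic Settings}\label{s2}

Let $C_{b,lip}(\R)$ be the space of bounded Lipschitz functions. A solution to \eqref{pde} means a viscosity solution that is continuous on $[0,\infty)\times\R$; classical solutions are included. We use the following standard facts \cite[Chapter II and Appendix C]{Peng}. For each $\phi\in C_{b,lip}(\R)$ there is a unique bounded solution $u^\phi$ with $u^\phi(0,\cdot)=\phi$. The \emph{comparison principle} holds: if $v$ is a bounded continuous viscosity supersolution and $\phi\le v(0,\cdot)$, then $u^\phi\le v$. The map $\phi\mapsto u^\phi$ is monotone, subadditive and positively homogeneous.

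\begin{definition}
The $G$-normal distribution with variance in $[\sigma^2t,t]$ is the functional
\[
\E^t_\sigma[\phi]:=u^\phi(t,0),\qquad \phi\in C_{b,lip}(\R).
\]
The associated $G$-capacity of a compact interval $J$ is
\[
c^t_\sigma(J):=\inf\big\{\E^t_\sigma[\phi]:\ \phi\in C_{b,lip}(\R),\ \phi\ge I_J\big\},
\]
and $c_\sigma:=c^1_\sigma$.
\end{definition}

\begin{remark}
For $a>0$, the function $u^\phi(a^2t,ax)$ solves \eqref{pde} with initial value $\phi(a\,\cdot)$. Hence, for $r,t>0$,
\begin{equation}\label{scale}
\E^t_\sigma[\phi(a\,\cdot)]=\E^{a^2t}_\sigma[\phi],\qquad
c^t_\sigma([-r,r])=c_\sigma\big([-r/\sqrt t,\,r/\sqrt t\,]\big).
\end{equation}
\end{remark}

\section{Explicit Positive Solutions to $G$-heat Equations}\label{s3}

If $H\in C^2(\R)$ and $u$ is given by \eqref{form}, then, with $\xi=x/\sqrt{1+t}$,
\[
\partial_tu-G(\partial^2_{xx}u)=-\tfrac12(1+t)^{-\lambda-1}\big[2G(H''(\xi))+\xi H'(\xi)+2\lambda H(\xi)\big].
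\]
So $u$ solves \eqref{pde} exactly when $H$ solves \eqref{ode}.

Fix $\lambda\in(0,\frac12)$. Where $H$ is convex, \eqref{ode} reduces to the linear equation
\begin{equation}\label{lin}
y''+xy'+2\lambda y=0 .
\end{equation}
Put
\[
\varphi_\lambda(x):=\int_0^\infty w^{-2\lambda}e^{-(w-x)^2/2}\,dw,\qquad
\psi_\lambda(x):=\varphi_\lambda(-x),\qquad
\chi_\lambda:=\varphi_\lambda+\psi_\lambda .
\]
All three functions are positive solutions of \eqref{lin}. Indeed, the equation is invariant under $x\mapsto-x$, and differentiation under the integral sign gives
\[
\varphi_\lambda''+x\varphi_\lambda'+2\lambda\varphi_\lambda
=-\int_0^\infty\partial_w\big(w^{1-2\lambda}e^{-(w-x)^2/2}\big)\,dw=0 .
\]
We drop the subscript $\lambda$ when it is fixed.

\begin{notation}
Let $b_\lambda$ and $z_\lambda$ be the positive zeros of $\psi_\lambda''$ and $\chi_\lambda''$ respectively, and set
\[
\sigma_\lambda:=b_\lambda/z_\lambda .
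\]
\end{notation}

\begin{remark}
These zeros exist and are unique by Lemma \ref{infl}, and $\sigma_\lambda\in(0,1)$ by Lemma \ref{loc}. In the notation of \cite{HS}, $b_\lambda=-x_1^\lambda$ and $z_\lambda=z^\lambda$, so $\sigma_\lambda$ is the same number as there.
\end{remark}

The explicit solutions are as follows.

\begin{theorem}\label{glue}
Let $\lambda\in(0,\frac12)$ and $\sigma\in[\sigma_\lambda,1)$. Put $s=\sigma z_\lambda$, $p=\psi''(s)$ and $q=-\varphi''(s)$. Then $p\ge0$, $q>0$, and
\begin{equation}\label{H}
H_{\lambda,\sigma}(x):=
\begin{cases}
\chi(x/\sigma), & |x|\le s,\\[4pt]
\chi(z_\lambda)\,\dfrac{p\,\varphi(|x|)+q\,\psi(|x|)}{p\,\varphi(s)+q\,\psi(s)}, & |x|>s,
\end{cases}
\end{equation}
is a positive $C^2$ solution to \eqref{ode}. Consequently \eqref{form} with $H=H_{\lambda,\sigma}$ is a positive solution to \eqref{pde}.
\end{theorem}

Formula \eqref{H} is that of \cite[Theorem 3.5]{HS}, written compactly. The proof rests on two lemmas, which are proved in Subsections \ref{s51} and \ref{s52}.

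\begin{lemma}\label{infl}
Let $y$ be a solution of \eqref{lin} that is positive on $[0,\infty)$. Then there is $r>0$ such that $y''<0$ on $[0,r)$ and $y''>0$ on $(r,\infty)$.
\end{lemma}

\begin{lemma}\label{loc}
For $\lambda\in(0,\frac12)$:
\begin{description}
\item[(a)] $e^{x^2/2}\psi_\lambda(x)$ is decreasing, and in fact $\psi_\lambda'<-x\psi_\lambda$ on $\R$;
\item[(b)] $b_\lambda<\sqrt{2\lambda}<1<z_\lambda$;
\item[(c)] $b_\lambda$ and $z_\lambda$ are continuous in $\lambda$, and both tend to $1$ as $\lambda\uparrow\frac12$.
\end{description}
\end{lemma}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{glue}}}]
Since $b\le s<z$, Lemma \ref{infl} gives $p=\psi''(s)\ge0$ and $q=\psi''(s)-\chi''(s)>0$. Thus
\[
Y:=\chi(z)\,\frac{p\varphi+q\psi}{p\varphi(s)+q\psi(s)}
\]
is a positive solution of \eqref{lin} with $Y(s)=\chi(z)$ and $Y''(s)=0$. By Lemma \ref{infl} it is convex on $[s,\infty)$, so it solves \eqref{ode} there.

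The function $h(x):=\chi(x/\sigma)$ satisfies $\sigma^2h''+xh'+2\lambda h=0$. It is even, and concave on $[-s,s]$ by Lemma \ref{infl}, so it solves \eqref{ode} on this interval.

At $x=s$, both $h$ and $Y$ have value $\chi(z)$ and second derivative $0$. Their equations then force both first derivatives to equal $-2\lambda\chi(z)/s$. As $H_{\lambda,\sigma}$ is even and \eqref{ode} is invariant under $x\mapsto-x$, the theorem follows.
\end{proof}

\section{The Application to $G$-capacities}\label{s4}

We now state the main result.

\begin{theorem}\label{main}
The map $\lambda\mapsto\sigma_\lambda$ is a continuous, strictly increasing bijection from $(0,\frac12)$ onto $(0,1)$. Let $\sigma\mapsto\lambda_\sigma$ be its inverse and put $P_\sigma:=H_{\lambda_\sigma,\sigma}$. For every $\sigma\in(0,1)$ the following hold.
\begin{description}
\item[(i)] If $0<\lambda\le\lambda_\sigma$, then $H_{\lambda,\sigma}$ is a positive $C^2$ solution to \eqref{ode}, and \eqref{form} with $H=H_{\lambda,\sigma}$ is a positive solution to \eqref{pde}.
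\item[(ii)] If $\lambda>\lambda_\sigma$, then \eqref{ode} has no positive $C^2$ solution, and \eqref{pde} has no positive solution of the form \eqref{form}.
\item[(iii)] For every $\varepsilon>0$,
\begin{equation}\label{sharp}
\frac12\Big(\frac{\varepsilon^2}{4+\varepsilon^2}\Big)^{\lambda_\sigma}
\le c_\sigma([-\varepsilon,\varepsilon])
\le\frac{P_\sigma(0)}{P_\sigma(1)}\,\varepsilon^{2\lambda_\sigma}.
\end{equation}
\item[(iv)] $\lambda_\sigma>\sigma^2/2$.
\end{description}
\end{theorem}

We need an upper and a lower bound for the capacity. Neither uses the monotonicity of $\sigma_\lambda$.

\begin{lemma}\label{upper}
Let $\sigma\in(0,1)$ and $\nu>0$. If $u(t,x)=(1+t)^{-\nu}H(x/\sqrt{1+t})$ is a positive solution to \eqref{pde}, then
\[
c_\sigma([-\varepsilon,\varepsilon])\le\frac{H(0)}{\min_{[-1,1]}H}\,\varepsilon^{2\nu}\qquad(\varepsilon>0).
\]
\end{lemma}

\begin{proof}
Let $0<m<\min_{[-1,1]}H$. The function $v:=\min\{u/m,1\}$ is the minimum of two solutions, so it is a bounded viscosity supersolution. Since $v(0,\cdot)$ is positive and equals $1$ on a neighborhood of $[-1,1]$, there is a piecewise linear $\phi\in C_{b,lip}(\R)$ with $I_{[-1,1]}\le\phi\le v(0,\cdot)$. For $t=\varepsilon^{-2}$, \eqref{scale} and the comparison principle give
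\[
c_\sigma([-\varepsilon,\varepsilon])=c^t_\sigma([-1,1])\le u^\phi(t,0)\le v(t,0)\le\frac{H(0)}{m}\,\varepsilon^{2\nu}.
\]
Now let $m\uparrow\min_{[-1,1]}H$.
\end{proof}

\begin{lemma}\label{lower}
Let $\lambda\in(0,\frac12)$ and $\sigma=\sigma_\lambda$. Then $P:=H_{\lambda,\sigma}$ is decreasing in $|x|$, and
\[
c_\sigma([-\varepsilon,\varepsilon])\ge\frac12\Big(\frac{\varepsilon^2}{4+\varepsilon^2}\Big)^{\lambda}\qquad(\varepsilon>0).
\]
\end{lemma}

\begin{proof}
Here $s=b$ and $p=0$ in \eqref{H}. So $P$ is even and concave on $[-b,b]$. On $[b,\infty)$ it is a positive multiple of $\psi$, hence convex, and decreasing by Lemma \ref{loc}(a). It follows that $P$ is decreasing in $|x|$ and that $|P'|\le|P'(b)|$. In particular $P\in C_{b,lip}(\R)$, and by Theorem \ref{glue} and uniqueness,
\begin{equation}\label{EP}
\E^t_\sigma[P]=(1+t)^{-\lambda}P(0).
\end{equation}

If $|x|\ge2$, then $|x|/2>b$, and Lemma \ref{loc}(a) gives
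\[
\frac{P(x)}{P(x/2)}=\frac{\psi(|x|)}{\psi(|x|/2)}\le e^{-3x^2/8}\le e^{-3/2}<\frac14 .
\]
Therefore every $\phi\in C_{b,lip}(\R)$ with $\phi\ge I_{[-2,2]}$ satisfies
\[
P\le P(0)\,\phi+\tfrac14P(\cdot/2)\qquad\text{on }\R .
\]
Apply the monotone sublinear functional $\E^t_\sigma$ and divide by $P(0)$. By \eqref{scale}, \eqref{EP} and $4^\lambda<2$,
\[
(1+t)^{-\lambda}\le\E^t_\sigma[\phi]+\tfrac14(1+t/4)^{-\lambda}\le\E^t_\sigma[\phi]+\tfrac12(1+t)^{-\lambda}.
\]
Hence $c^t_\sigma([-2,2])\ge\frac12(1+t)^{-\lambda}$. Take $t=4/\varepsilon^2$ and use \eqref{scale}.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
Compare Lemmas \ref{upper} and \ref{lower} as $\varepsilon\to0$. This shows, for each $\lambda\in(0,\frac12)$:
\begin{itemize}
\item[$(*)$] when $\sigma=\sigma_\lambda$, equation \eqref{pde} has no positive solution of the form \eqref{form} with an exponent $\nu>\lambda$.
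\end{itemize}
Let $0<\lambda<\nu<\frac12$. If $\sigma_\nu\le\sigma_\lambda$, then the profile $H_{\nu,\sigma_\lambda}$ of Theorem \ref{glue} would contradict $(*)$. So $\sigma_\lambda$ is strictly increasing in $\lambda$.

By Lemma \ref{loc}, $\sigma_\lambda$ is continuous, satisfies $0<\sigma_\lambda<\sqrt{2\lambda}$, and tends to $1$ as $\lambda\uparrow\frac12$. This proves the bijection statement and (iv).

Since $\lambda\le\lambda_\sigma$ is equivalent to $\sigma_\lambda\le\sigma$, part (i) is Theorem \ref{glue}. Part (ii) is $(*)$, because a $C^2$ solution to \eqref{ode} gives a solution to \eqref{pde}. Part (iii) is Lemma \ref{lower} together with Lemma \ref{upper} for $H=P_\sigma$, whose minimum on $[-1,1]$ is $P_\sigma(1)$.
\end{proof}

The upper bound in \eqref{sharp} is that of \cite[Theorem 4.2]{HS}. The lower bound stated there, with its constants, follows from ours.

\begin{corollary}
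Let $\sigma\in(0,1)$. For $\varepsilon\in(0,1)$ and $r\ge8$, put $L=\sqrt{2\ln(r\varepsilon^{-2\lambda_\sigma})}$. Then
\[
c_\sigma([-L\varepsilon,L\varepsilon])\ge2^{-\lambda_\sigma-1}\varepsilon^{2\lambda_\sigma}.
\]
Moreover, for every $\lambda>\lambda_\sigma$, we have $\varepsilon^{-2\lambda}c_\sigma([-\varepsilon,\varepsilon])\to+\infty$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
Since $8>e^2$, we have $L>2$. By \eqref{sharp},
\[
c_\sigma([-L\varepsilon,L\varepsilon])\ge c_\sigma([-2\varepsilon,2\varepsilon])\ge\frac12\Big(\frac{\varepsilon^2}{1+\varepsilon^2}\Big)^{\lambda_\sigma}\ge2^{-\lambda_\sigma-1}\varepsilon^{2\lambda_\sigma}.
\]
The second assertion is immediate from \eqref{sharp}.
\end{proof}

\begin{remark}
The constant $r_\sigma$ in \cite[Theorem 4.2]{HS} is at least $8$ by its definition, so the corollary applies with $r=r_\sigma$.
\end{remark}

\section{Technical Proofs}\label{s5}

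\subsection{Proof of Lemma \ref{infl}}\label{s51}

We have $y''(0)=-2\lambda y(0)<0$. Suppose that $y''<0$ on all of $[0,\infty)$. A positive concave function on $[0,\infty)$ is nondecreasing, so \eqref{lin} gives $y''\le-2\lambda y(0)$ there. This forces $y\to-\infty$, a contradiction. Hence $y''$ has a first positive zero $r$.

Differentiating \eqref{lin} gives $y'''=-xy''-(1+2\lambda)y'$. At any zero $x>0$ of $y''$ we have $y'(x)=-2\lambda y(x)/x<0$, and so $y'''(x)>0$. Thus $y''$ crosses each of its positive zeros from below. Two consecutive zeros cannot both be of this kind, so $r$ is the only one. \qed

\subsection{Proof of Lemma \ref{loc}}\label{s52}

\textbf{(a).} The function $e^{x^2/2}\psi(x)=\int_0^\infty w^{-2\lambda}e^{-xw-w^2/2}\,dw$ has a strictly negative derivative.

\medskip\noindent
\textbf{(b).} By \eqref{lin} and (a),
\[
0=\psi''(b)=-b\psi'(b)-2\lambda\psi(b)>(b^2-2\lambda)\psi(b),
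\]
so $b<\sqrt{2\lambda}$. Next, $\chi'(0)=0$ and $\chi''<0$ on $[0,z)$, so $\chi>\chi(z)$ on $[0,z)$. Write \eqref{lin} as $(\chi'+x\chi)'=(1-2\lambda)\chi$ and integrate over $[0,z]$:
\[
\chi'(z)+z\chi(z)>(1-2\lambda)z\chi(z),\qquad\text{that is,}\qquad-\chi'(z)<2\lambda z\chi(z).
\]
Hence
\[
0=\chi''(z)=-z\chi'(z)-2\lambda\chi(z)<2\lambda(z^2-1)\chi(z),
\]
and $z>1$.

\medskip\noindent
\textbf{(c).} Let $k(x)=(x^2-1)e^{-x^2/2}$. Then $\varphi_\lambda''(x)=\int_0^\infty w^{-2\lambda}k(w-x)\,dw$, which is continuous in $\lambda\in(0,\frac12)$ by dominated convergence. For $0<r<R$, Lemma \ref{infl} shows that $r<b_\lambda<R$ if and only if $\psi_\lambda''(r)<0<\psi_\lambda''(R)$. This is an open condition on $\lambda$, so $b_\lambda$ is continuous. The same argument with $\chi_\lambda$ applies to $z_\lambda$.

Finally, integration by parts and dominated convergence give, for each $x\in\R$,
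\[
(1-2\lambda)\varphi_\lambda''(x)=-\int_0^\infty w^{1-2\lambda}k'(w-x)\,dw\longrightarrow k(-x)=k(x)\qquad\text{as }\lambda\uparrow\tfrac12 .
\]
So if $0<r<1<R$ and $\lambda$ is close to $\frac12$, then $\psi_\lambda''(r)<0$ and $\chi_\lambda''(R)>0$. By Lemma \ref{infl} and (b), this means $r<b_\lambda<1<z_\lambda<R$. \qed

\end{document}
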